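\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_n}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\Fd}{F^{-s}_{p',q'}}
\newcommand{\eps}{\varepsilon}

\title[The Necessary Range for Unconditional Spline Wavelet Bases]{A Short Proof of the Necessary Range for Unconditional Spline Wavelet Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Srivastava's necessary condition for an orthonormal spline wavelet system to be an unconditional basis in a Sobolev or Triebel-Lizorkin space. One test, built from Dirichlet kernels, yields all four restrictions on the smoothness, endpoints included.
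\end{abstract}
\maketitle

\section{Introduction}
By the work of Paley and Marcinkiewicz, Haar expansions converge unconditionally in $L^p$ for $1<p<\infty$. In the Triebel-Lizorkin spaces $\F(\RR)$, which include the Sobolev spaces $L^s_p=F^s_{p,2}$, this holds only in a limited range of parameters, and the same is true for spline wavelets of higher order. Our purpose is to explain briefly why that range cannot be enlarged.

Fix an integer $n\geq0$. We work in the setting of \cite{Sr}, with real functions $\Psi$ and $\psi$ such that:
\begin{enumerate}[label=(\Alph*)]
\item if $n\geq1$, both are of class $C^{n-1}$;
\item both are polynomials of degree at most $n$ between consecutive points of $\frac12\ZZ$;
\item if $n\geq1$, they and their derivatives up to order $n-1$ decay exponentially;
\item $x^M\psi(x)$ is integrable, with integral zero, for $0\leq M\leq n$.
\end{enumerate}
We write $\psi_{k,\mu}=\psi(2^k\cdot-\mu)$ and assume that
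\[
\W=\{\Psi(\cdot-\mu):\mu\in\ZZ\}\cup\{2^{k/2}\psi_{k,\mu}:k\geq0,\ \mu\in\ZZ\}
\]
is an orthonormal basis of $L^2(\RR)$. The Haar and Battle-Lemari\'e systems are the standard examples. As in \cite{SU,Sr}, the expansions in question are the orthogonal ones, so the coefficient of $w\in\W$ for a Schwartz function $f$ is $\langle f,w\rangle$. (For $n\geq1$ and for the Haar system this need not be assumed; see Remark \ref{rem:coeff}.)

Triebel \cite{Tr} proved unconditionality in the range \eqref{range} below. Seeger and Ullrich \cite{SU} showed that this range is sharp for the Haar system, and in \cite{SU2} they gave deterministic examples away from the endpoints. Srivastava extended the method of \cite{SU} to all orders. It is her theorem that we reprove.

\begin{thm}[{\cite[Theorem 1.1]{Sr}}]\label{main}
Let $1<p,q<\infty$ and $s\in\RR$. If $\W$ is an unconditional basis in $\F$, then
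\begin{equation}\label{range}
\max\{-1/p',-1/q'\}-n<s<\min\{1/p,1/q\}+n.
\end{equation}
\end{thm}

The proofs in \cite{SU,Sr} use sums of compactly supported bumps. To estimate them one needs the characterization of $\F$ by local means, the Frazier-Jawerth theory of atoms, and interpolation between $L^q$ and $BMO$. The endpoint requires a second construction, and in \cite{Sr} the tails of neighbouring wavelets must be controlled as well.

We test a bilinear inequality instead, on functions that are periodic up to a phase and a fixed cutoff. Their norms can be read off from the definition of $\F$, and their wavelet coefficients from $\widehat\psi$. The condition on $q$ then comes from the law of large numbers: an average of many dyadic dilates of a periodic function is nearly constant, so its norm no longer depends on $p$. None of the tools just listed is needed, and the endpoints require no separate treatment.

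Several ideas are borrowed. Superposing many scales of a function concentrated near the knots, and isolating the diagonal terms by random signs, is the strategy of \cite{SU}. It has its roots in the work of Christ and Seeger \cite{CS}, who showed that an $L^p(\ell^q)$ inequality for the dilates of a kernel forces an $L^q$ condition. Lacunary exponential sums with a cutoff are standard test functions; for their use with the Haar system see \cite{GSU}. Lemmas \ref{lem:bilinear}, \ref{lem:periodic} and \ref{lem:lln} are classical facts, whose short proofs we include.

\subsection*{Notation}
We put $\langle u,v\rangle=\int u\bar v$ and $\widehat u(\xi)=\int u(x)e^{-2\pi ix\xi}\,dx$. Constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $p,q,s,n,\psi$ and the fixed cutoffs $\varphi_0,\chi$ below. The letter $A$ always denotes a nonempty finite set of levels $k\geq0$.

\subsection*{Plan of the paper}
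Section \ref{sec:background} turns unconditionality into a bilinear inequality, and Section \ref{sec:spline} records the one property of splines that we use. The test functions are introduced in Section \ref{sec:test}, and Theorem \ref{main} is proved in Section \ref{sec:lower}. Section \ref{sec:numbers} is a supplement, showing that the same test gives growth rates for the wavelet projections.

\section{Background on Triebel-Lizorkin Spaces}\label{sec:background}
Fix a smooth real function $\varphi_0$ that equals $1$ on $[-4/3,4/3]$ and vanishes outside $(-3/2,3/2)$. Let $L_0$ be the Fourier multiplier with symbol $\varphi_0$, and for $l\geq1$ let $L_l$ have symbol $\varphi_0(2^{-l}\xi)-\varphi_0(2^{1-l}\xi)$. The norm of $\F$ is
\[
\|f\|_{\F}=\Big\|\Big(\sum_{l\geq0}2^{lsq}|L_lf|^q\Big)^{1/q}\Big\|_p .
\]
From the form of the symbols, for $l\geq1$,
\begin{equation}\label{plateau}
\operatorname{supp}\widehat u\subset[\tfrac34 2^l,\tfrac43 2^l]
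\quad\Longrightarrow\quad L_lu=u\ \text{ and }\ L_mu=0\ \text{ for }m\neq l.
\end{equation}
For $u,h\in L^2$ we have $\langle u,h\rangle=\sum_{|l-m|\leq1}\langle L_lu,L_mh\rangle$, so H\"older's inequality gives
\begin{equation}\label{holder}
|\langle u,h\rangle|\lesssim\|u\|_{\F}\|h\|_{\Fd}.
\end{equation}

For finite $E\subset\W$ and $f\in\mathcal S$ let $P_Ef=\sum_{w\in E}\langle f,w\rangle w$. Let $\mathcal G(\F,A)$ be the supremum of the norms $\|P_E\|_{\F\to\F}$ over finite sets $E$ of wavelets $2^{k/2}\psi_{k,\mu}$ with $k\in A$. Further, put
\[
B_A(f,h)=\sum_{k\in A}\ \sum_{0\leq\mu<2^k}2^k\,|\langle f,\psi_{k,\mu}\rangle|\,|\langle h,\psi_{k,\mu}\rangle|,
\]
and let $K(A)\in[0,\infty]$ be the best constant in the inequality
\[
B_A(f,h)\leq K(A)\,\|f\|_{\F}\|h\|_{\Fd},\qquad f,h\in\mathcal S.
\]
Since $B_A$ is symmetric, $K(A)$ does not change when $(s,p,q)$ is replaced by $(-s,p',q')$.

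\begin{lem}\label{lem:bilinear}
We have $K(A)\lesssim\mathcal G(\F,A)$. In particular, $\sup_AK(A)<\infty$ if $\W$ is an unconditional basis in $\F$.
\end{lem}
\begin{proof}
Let $z_w=\langle f,w\rangle\langle w,h\rangle$, where $w$ runs over the normalized wavelets occurring in $B_A$. Sorting the real and imaginary parts by sign, we get
\[
B_A(f,h)=\sum_w|z_w|\leq4\max_E\Big|\sum_{w\in E}z_w\Big|=4\max_E|\langle P_Ef,h\rangle|.
\]
Now apply \eqref{holder}. The last assertion holds because the coordinate projections of an unconditional basis are uniformly bounded.
\end{proof}

\begin{rem}\label{rem:coeff}
Suppose that $\Psi$ and $\psi$ decay exponentially and that $\W$ is a basis of $\F$, with no assumption on its coefficient functionals. We check that the coefficients of $f\in\mathcal S$ must be the numbers $\langle f,w\rangle$. We may ignore $s=0$, which satisfies \eqref{range}.

If $s>0$, then $\F\hookrightarrow L^p$, and we pair the expansion of $f$ with $w\in L^{p'}$. If $s<0$, then $L^p\hookrightarrow\F$, so it suffices to show that the orthogonal expansion of $f$ converges absolutely in $L^p$. This is clear for the translates of $\Psi$. Since $\int\psi=0$, the mean value theorem gives $2^k|\langle f,\psi_{k,\mu}\rangle|\leq C_f2^{-k}(1+2^{-k}|\mu|)^{-2}$. Hence the $L^p$ norms of the terms of level $k$ add up to $O(2^{-k/p})$, which is summable.
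\end{rem}

\section{A Property of the Spline Wavelets}\label{sec:spline}
\begin{lem}\label{lem:periodic}
The continuous function $\xi^{n+1}\widehat\psi(\xi)$ has period $2$.
\end{lem}
\begin{proof}
By (A) and (B), the tempered distribution $\psi^{(n+1)}$ is a sum of point masses on $\frac12\ZZ$. It is therefore unchanged on multiplication by $e^{4\pi ix}$. Take Fourier transforms.
\end{proof}

As $\psi\neq0$, we can fix $\xi_0$ with $a:=\xi_0^{n+1}\widehat\psi(\xi_0)\neq0$. For $j\geq3$ consider the modulated Dirichlet kernel
\[
D_j(x)=\sum_{\lambda\in\Gamma_j}e^{2\pi i\lambda x},\qquad
\Gamma_j=(\xi_0+2\ZZ)\cap[2^j,\tfrac54 2^j).
\]
It has $2^{j-3}$ terms, so in particular $|D_3|=1$. Clearly
\begin{equation}\label{shift}
D_j(x+1)=e^{2\pi i\xi_0}D_j(x).
\end{equation}
Summing the geometric series gives $|D_j(x)|\leq\min\{2^j,|\sin2\pi x|^{-1}\}$, whence
\begin{equation}\label{dirichlet}
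\int_0^1|D_j|^r\leq C_r2^{j(r-1)},\qquad 1<r<\infty.
\end{equation}
Finally, Lemma \ref{lem:periodic} shows that there is no cancellation when $D_j$ is paired with $\psi$:
\begin{equation}\label{pairing}
\langle D_j,\psi\rangle=\bar a\sum_{\lambda\in\Gamma_j}\lambda^{-n-1},
\qquad\text{and}\qquad\sum_{\lambda\in\Gamma_j}\lambda^{-n-1}\approx2^{-jn}.
\end{equation}

\section{Definition and Boundedness of the Test Functions}\label{sec:test}
Fix $\chi\in\mathcal S$ such that $\widehat\chi$ is nonnegative, is supported in $[-1/8,1/8]$ and has integral $2$. Then $|\chi|\geq2\cos(\pi/4)>1$ on $[0,1]$.

Let $J\geq3$ and let $I$ be a nonempty subset of $\{3,\dots,J\}$. We put
\[
g_I=\sum_{j\in I}2^{jn}D_j,\qquad G_I=\sum_{j\in I}\big(2^{j(n-s)}|D_j|\big)^{q'}.
\]
The function $G_I$ is continuous and has period $1$. Given signs $\eps=(\eps_k)_{k\in A}$, our test functions are
\[
f_\eps(x)=\chi(x)\sum_{k\in A}\eps_k2^{-ks}g_{\{3\}}(2^kx),\qquad
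h_\eps(x)=\chi(x)\sum_{k\in A}\eps_k2^{ks}g_I(2^kx).
\]
We write $N=\#A$, and denote the average of the dilates of a function $G$ by
\[
M_AG(x)=\frac1N\sum_{k\in A}G(2^kx).
\]

\begin{lem}\label{lem:norms}
If the sums $j+k$, with $j\in I$ and $k\in A$, are all distinct, then
\[
\|f_\eps\|_{\F}\lesssim N^{1/q},\qquad
\|h_\eps\|_{\Fd}\lesssim N^{1/q'}\big\|(M_AG_I)^{1/q'}\big\|_{L^{p'}[0,1]}.
\]
\end{lem}
\begin{proof}
The function $\chi D_j(2^k\cdot)$ satisfies the hypothesis of \eqref{plateau} with $l=j+k$. Thus the terms of $f_\eps$ and $h_\eps$ are exactly their Littlewood-Paley pieces, and
\[
\|f_\eps\|_{\F}=2^{3(n+s)}N^{1/q}\|\chi\|_p,\qquad
\|h_\eps\|_{\Fd}=N^{1/q'}\big\|\chi\,(M_AG_I)^{1/q'}\big\|_{p'}.
\]
To finish, note that $M_AG_I$ has period $1$ and that $\sum_{\nu\in\ZZ}|\chi(x+\nu)|^{p'}\lesssim1$.
\end{proof}

\begin{lem}[Law of large numbers]\label{lem:lln}
Let $G$ be continuous with period $1$, and let $1\leq t<\infty$. Then $M_AG\to\int_0^1G$ in $L^t[0,1]$ as $\#A\to\infty$.
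\end{lem}
\begin{proof}
If $G(x)=e^{2\pi i\nu x}$ with $\nu\in\ZZ\setminus\{0\}$, the dilates are orthonormal, so $\|M_AG\|_{L^2[0,1]}=N^{-1/2}$, while $|M_AG|\leq1$. This proves the lemma for trigonometric polynomials. The general case follows by uniform approximation, since $M_A$ does not increase the supremum norm.
\end{proof}

\section{Lower Bounds and Proof of the Main Theorem}\label{sec:lower}
\begin{lem}\label{lem:coeff}
There is an integer $k_0=k_0(J)\geq0$ such that, for every nonempty $I\subset\{3,\dots,J\}$,
\[
2^k\big|\langle\chi\,g_I(2^k\cdot),\psi_{k,\mu}\rangle\big|\gtrsim\#I
\qquad\text{if } k\geq k_0 \text{ and } 0\leq\mu<2^k.
\]
\end{lem}
\begin{proof}
By the substitution $y=2^kx-\mu$ and \eqref{shift}, the left side equals
\[
\Big|\int\chi(2^{-k}\mu+2^{-k}y)\,g_I(y)\psi(y)\,dy\Big|.
\]
If we replace the first factor by $\chi(2^{-k}\mu)$, we obtain at least $|\langle g_I,\psi\rangle|$, which is $\gtrsim\#I$ by \eqref{pairing}. Since $\|g_I\|_\infty\leq2^{J(n+1)}$, the error made is at most a constant times
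\begin{equation}\label{error}
2^{J(n+1)}\int\min\{1,2^{-k}|y|\}\,|\psi(y)|\,dy,
\end{equation}
and this tends to $0$ as $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\min A\geq k_0(J)$ and that the sums $j+k$, with $j\in I$ and $k\in A$, are all distinct. Then
\[
\#I\lesssim K(A)\,\big\|(M_AG_I)^{1/q'}\big\|_{L^{p'}[0,1]}.
\]
\end{prop}
\begin{proof}
Choose all the signs $\eps_k,\eps'_k$ independently and uniformly at random. For any scalars $z_l$ we have $\EE|\sum_l\eps_lz_l|\geq|\EE\,\eps_k\sum_l\eps_lz_l|=|z_k|$. Hence Lemma \ref{lem:coeff} gives, for $k\in A$ and $0\leq\mu<2^k$,
\[
\EE|\langle f_\eps,\psi_{k,\mu}\rangle|\gtrsim2^{-k}2^{-ks},\qquad
\EE|\langle h_{\eps'},\psi_{k,\mu}\rangle|\gtrsim2^{-k}2^{ks}\,\#I.
\]
By independence, $\EE B_A(f_\eps,h_{\eps'})\gtrsim N\,\#I$. On the other hand, by Lemma \ref{lem:norms},
\[
B_A(f_\eps,h_{\eps'})\lesssim K(A)\,N\,\big\|(M_AG_I)^{1/q'}\big\|_{L^{p'}[0,1]}
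\]
for every choice of signs. Divide by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:bilinear}, $K=\sup_AK(A)$ is finite. We deduce the right-hand inequality in \eqref{range} from this fact alone. The left-hand one then follows on replacing $(s,p,q)$ by $(-s,p',q')$, which does not change $K$.

Let $r=\min\{p',q'\}$, so that $1/r'=\min\{1/p,1/q\}$. Fix $J$, and apply Proposition \ref{prop:key} with
\[
I=\{3,\dots,J\},\qquad A=\{k_0,\,k_0+J,\,\dots,\,k_0+(N-1)J\}.
\]
If $p'\leq q'$, take $N=1$. By periodicity, the norm in the proposition is then $\|G_I^{1/q'}\|_{L^{p'}[0,1]}$. If $p'>q'$, let $N\to\infty$. By Lemma \ref{lem:lln} with $t=p'/q'$, that norm tends to $(\int_0^1G_I)^{1/q'}$. In both cases we obtain
\[
J-2\lesssim K\,\|G_I^{1/q'}\|_{L^r[0,1]}.
\]
As $r\leq q'$, we have $G_I^{r/q'}\leq\sum_{j\in I}(2^{j(n-s)}|D_j|)^r$. So \eqref{dirichlet} yields
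\[
J-2\lesssim K\Big(\sum_{j=3}^J2^{jr(n+1/r'-s)}\Big)^{1/r}.
\]
If $s\geq n+1/r'$, the right side is at most $K(J-2)^{1/r}$. Since $r>1$, this is impossible for large $J$. Therefore $s<n+\min\{1/p,1/q\}$.
\end{proof}

\section{Lower Bounds for the Projection Numbers}\label{sec:numbers}
This section is not needed for Theorem \ref{main}. We show that a quantitative substitute for Lemma \ref{lem:lln} recovers the growth rates of \cite[Theorem 7.1 and Corollary 8.2]{Sr}. We do not recover the refinement in \cite[Theorem 8.1]{Sr}, which involves the local density of $A$.

\begin{thm}\label{thm:rates}
Assume that $\int|y\psi(y)|\,dy<\infty$, as is the case for $n\geq1$ and for the Haar system. If $\Lambda=\#A$ is sufficiently large, then
\[
\min\{\mathcal G(\F,A),\,\mathcal G(\Fd,A)\}\gtrsim
\begin{cases}
\Lambda^{s-n-1/q}&\text{if }s>n+1/q,\\
(\log\Lambda)^{1/q}&\text{if }s=n+1/q.
\end{cases}
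\]
\end{thm}

The following lemma plays the role of \cite[Lemma 2.1]{CS} and \cite[Proposition 4.1]{SU}.

\begin{lem}\label{lem:moments}
Let $m=\lceil p'/q'\rceil$. If $N=\#A\geq2^j$, then $\|M_A(|D_j|^{q'})\|_{L^m[0,1]}\lesssim2^{j(q'-1)}$.
\end{lem}
\begin{proof}
Let $u_i$ be the indicator function of $\{x:\operatorname{dist}(2x,\ZZ)\leq2^{-i}\}$. The pointwise bound for $D_j$ gives $|D_j|^{q'}\leq\sum_{i=1}^j2^{iq'}u_i$. It therefore suffices to show that $\|M_Au_i\|_{L^m[0,1]}\lesssim2^{-i}$ for $1\leq i\leq j$.

Outside a null set, $u_i(2^kx)=1$ exactly when the binary digits of $x$ in the block of positions $k+2,\dots,k+i+1$ are all equal. For $k_1\leq\dots\leq k_m$, the corresponding blocks cover $i+\sum_{\nu=2}^m\min\{i,k_\nu-k_{\nu-1}\}$ positions. These can be filled in at most $2^m$ ways so that each block is constant. Hence
\[
\int_0^1\prod_{\nu=1}^mu_i(2^{k_\nu}x)\,dx\leq2^m2^{-i}\prod_{\nu=2}^m\big(2^{-i}+2^{k_{\nu-1}-k_\nu}\big).
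\]
Summing over $k_m,\dots,k_1\in A$ in turn, and using $N\geq2^i$, we obtain
\[
\int_0^1(NM_Au_i)^m\leq m!\,2^m\,N2^{-i}\,(N2^{-i}+2)^{m-1}\lesssim(N2^{-i})^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
By Lemma \ref{lem:bilinear} and the symmetry of $K(A)$, it suffices to bound $K(A)$ from below. Suppose that $I$ and a set $A'\subset A$ satisfy the hypotheses of Proposition \ref{prop:key}, and that $\#A'\geq2^J$. Then H\"older's inequality and Lemma \ref{lem:moments} give
\begin{equation}\label{quant}
\#I\lesssim K(A')\,\|M_{A'}G_I\|_{L^m[0,1]}^{1/q'}\lesssim K(A)\Big(\sum_{j\in I}2^{jq'(n+1/q-s)}\Big)^{1/q'}.
\end{equation}
The error \eqref{error} is now $O(2^{J(n+1)-k})$, so we may take $k_0(J)=O(J)$.

If $s>n+1/q$, choose $J$ with $2^{J+1}\leq\Lambda<2^{J+2}$. Take $I=\{J\}$ and $A'=A\cap[k_0,\infty)$. For large $\Lambda$ we have $\#A'\geq2^J$, and \eqref{quant} gives $K(A)\gtrsim2^{J(s-n-1/q)}$.

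If $s=n+1/q$, choose $J$ with $4^J\leq\Lambda<4^{J+1}$. Take $I=\{3,\dots,J\}$, and let $A'$ be a largest subset of $A\cap[k_0,\infty)$ lying in one residue class modulo $J$. For large $\Lambda$ we have $\#A'\geq(4^J-k_0)/J\geq2^J$, and \eqref{quant} gives $K(A)\gtrsim(J-2)^{1/q}$.
\end{proof}

\end{document}
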